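\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\QED}{\hfill\textsc{Q.E.D.}}

\begin{document}
\title{Fermat's theorems on biquadrates in number fields with symmetric Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \textit{Theorematum quorundam arithmeticorum demonstrationes} (E98), Euler proves, after Fermat and Fr\'enicle, that $a^4+b^4=c^2$ and $a^4-b^4=c^2$ have only the obvious rational solutions. He goes on to treat $a^4+2b^4=c^2$, triangular biquadrates, and $x^3+1=y^2$. We ask in which number fields $K$ these theorems survive. Each concerns an elliptic curve $E$, and the question is whether $E(K)=E(\Q)$.

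For quadratic fields this is a question about twists, on which we have the work of Heath-Brown (Invent.\ Math.\ 111, 1993) and Smith (arXiv:1702.02325). Mazur and Rubin (\textit{Diophantine stability}, Amer.\ J.\ Math.\ 140, 2018) found infinitely many cyclic fields in which a given curve gains no points. There are now results for abelian fields (Fischer and Nordentoft, arXiv:2606.31646), radical extensions (Shnidman and Weiss, \textit{Rank growth of elliptic curves over $n$-th root extensions}), certain metabelian and nilpotent fields (Pathak and Ray, arXiv:2401.13582, 2504.15945), cubic fields with fixed resolvent (Keliher and Park, arXiv:2502.05705) and quartic fields (Keliher, arXiv:2208.09497). All these fields have solvable Galois group. For the group $S_n$, Lemke Oliver and Thorne (arXiv:1810.04018) construct many fields in which the rank does grow, while local obstructions exclude many fields for certain other curves (Khawaja and Siksek, arXiv:2511.15635; Mocanu and Turcas, arXiv:2610.08753; Viray and Vogt, arXiv:2610.17262). To our knowledge, for no elliptic curve and no $n\ge5$ was it known that $E(K)=E(\Q)$ for infinitely many $S_n$-fields of degree $n$.

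We prove this for Euler's curves, and with positive density. Order the integer polynomials $f=x^n+c_1x^{n-1}+\dots+c_n$ by the height $\max|c_j|^{1/j}$, and put $K_f=\Q[x]/(f)$. We say that a property of fields holds \emph{abundantly in degree $n$} if
\begin{itemize}
\item the $f$ with Galois group $S_n$ for which $K_f$ has the property have positive lower density, and
\item the number of $S_n$-fields of degree $n$ with the property and with absolute discriminant below $Y$ is $\gg Y^{1/2+1/n}$.
\end{itemize}
\emph{Fermat's theorem on the sum of two biquadrates holds abundantly in degree $5$ and in every degree $n\ge7$} (Theorem 1). \emph{For every integer $k\neq0$ the curve $y^2=x^3+kx$, whatever its rank, satisfies $E(K)=E(\Q)$ abundantly in every odd degree $n\ge5$} (Theorem 2). This extends Euler's theorems on $a^4+2b^4$ and on triangular numbers. His theorems on $a^4-b^4$ and on $x^3+1$ are extended to every odd degree $n\geq3$.

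We use the orbit counts of Bhargava and Gross (Tata Inst.\ Fund.\ Res.\ Stud.\ Math.\ 22, 2013; arXiv:1208.1007) and of Shankar and Wang (Compositio Math.\ 154, 2018; arXiv:1307.3531), and the sieve of Bhargava, Shankar and Wang (Invent.\ Math.\ 228, 2022; arXiv:1611.09806). Counts of this kind were used to find fields of odd class number by Ho, Shankar and Varma (arXiv:1603.06269), by Bhargava, Hanke and Shankar (arXiv:2010.15744), and by Siad (arXiv:2011.08834, 2011.08842), whose setting is closest to ours. Like them, we show that a group has on average fewer than one nontrivial element. For our Selmer groups the bound obtained is twice the proportion of zeros of a quadratic form over $\F_2$, of the kind studied by Poonen and Rains (J.\ Amer.\ Math.\ Soc.\ 25, 2012). The new step is to choose $f$ locally so that this form has Arf invariant $1$ on the local Selmer condition, which brings the proportion below one half.

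Throughout, $r$ and $s$ are integers with $s(r^2-4s)\neq0$, $\Sigma$ is the set of primes dividing $2s(r^2-4s)$, and
\[
E:\ y^2=x(x^2+rx+s),\qquad E':\ y^2=x(x^2-2rx+r^2-4s).
\]
For a field $F\supset\Q$, let $L(F)\subset F^\times/F^{\times2}$ be the image of the descent homomorphism on $E(F)$, which sends $(x,y)$ to $x$ for $x\ne0$, and $(0,0)$ to $s$. For a product of fields $A$, let $L(A)$ be the product of these groups. If $A$ is \'etale over $\Q$, $\R$ or $\Q_p$, let $M(A)$ be the group of classes in $A^\times/A^{\times2}$ of square norm, and put $L_0(A)=L(A)\cap M(A)$. For a number field $K$, the Selmer group $S(K)$ consists of the classes lying in $L(K_w)$ at every place $w$, and $S_0(K)=S(K)\cap M(K)$. Primed letters refer to $E'$. We write $\theta$ for the image of $x$ in $F[x]/(f)$, and $\langle\ ,\ \rangle$ for the Hilbert symbol with values in $\F_2$, summed over the factors of $A$.

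\section*{Lemma 1}
(a) If $F/\Q_p$ is finite, $L(F)$ and $L'(F)$ are orthogonal complements. If $p\notin\Sigma$, each is the group of unit classes.

(b) The inclusion and norm maps of a finite extension preserve $L$ and $L'$.

(c) For a number field $K$,
\[
|L(K)|\,|L'(K)|=2^{2+\operatorname{rank}E(K)},\qquad \frac{|S(K)|}{|S'(K)|}=\prod_w\frac{|L(K_w)|}{2}.
\]

These are the standard facts of descent by $2$-isogeny, together with Tate's local duality. The last formula is due to Cassels (J.\ reine angew.\ Math.\ 217, 1965).

\section*{Corollary}
Let $A$ be \'etale over $\Q_p$, of odd degree $2g+1$, with $t$ factors. Then $A^\times/A^{\times2}$ is the orthogonal sum of $\Q_p^\times/\Q_p^{\times2}$ and $M(A)$, and $L(A)=L(\Q_p)\times L_0(A)$. The pairing on $M(A)$ is therefore nondegenerate, with $L_0(A)^\perp=L_0'(A)$. It is alternating, since $\langle\alpha,\alpha\rangle=\langle-1,N\alpha\rangle$.

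We call $A$ \emph{balanced} if $|L_0(A)|=|L_0'(A)|$. With $d=\dim L-\dim L'$, this means $d(A)=d(\Q_p)$. As $|M(A)|=4^{t-1}|2|_p^{-2g}$, a balanced algebra has
\begin{equation}\label{bal}
|L_0(A)|=2^{t-1}|2|_p^{-g}.
\end{equation}

\section*{Remark}
Let $W$ be $\Z^n$ with the bilinear form whose matrix has ones on the antidiagonal and zeros elsewhere. For $A$ \'etale of degree $n$ and $\delta\in A^\times/A^{\times2}$, let $T_\delta$ be the form $\Tr(\delta xy)$. Call $\delta$ \emph{split} if $T_\delta\cong W$ over the ground field. If $A=F[x]/(f)$, Euler's formulas
\begin{equation}\label{euler}
\Tr\bigl(\theta^j/f'(\theta)\bigr)=0\quad(0\le j\le n-2),\qquad \Tr\bigl(\theta^{n-1}/f'(\theta)\bigr)=1
\end{equation}
show that $f'(\theta)$ is split.

Over $\Q_p$, for split $\delta$ and $\alpha\in M(A)$, put $q_\delta(\alpha)=0$ if $\alpha\delta$ is split, and $q_\delta(\alpha)=1$ otherwise. For monic separable $f\in\Q_p[x]$, let $\rho(f)$ be the proportion of elements of $L_0(A)$ at which $q_{f'(\theta)}$ vanishes.

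\section*{Lemma 2}
The function $q_\delta$ is a quadratic form on $M(A)$ with polar form $\langle\ ,\ \rangle$. If $q_\delta(\beta)=0$, then $q_{\beta\delta}=q_\delta+\langle\beta,\cdot\rangle$.

\section*{Proof}
We use Weil's index $\gamma$ for an additive character $\psi$ of $\Q_p$ (Acta Math.\ 111, 1964). It is multiplicative in orthogonal sums. Two forms of equal dimension and determinant have equal indices if they are isometric, and opposite indices otherwise. Hence
\begin{equation}\label{weil}
(-1)^{q_\delta(\alpha)}=\gamma(T_{\alpha\delta})/\gamma(T_\delta).
\end{equation}
The first assertion follows from Weil's identity $\gamma(1)\gamma(\alpha\beta)=(-1)^{\langle\alpha,\beta\rangle}\gamma(\alpha)\gamma(\beta)$, applied in each factor of $A$ with the character $\psi(\Tr(\delta\,\cdot))$. The second follows because $q_{\beta\delta}(\alpha)=q_\delta(\alpha\beta)$. \QED

\section*{Lemma 3}
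Let $A$ be a balanced algebra of degree $n=3$ or $5$ over $\Q_p$ with $L_0(A)\ne L_0'(A)$. Then $A\cong\Q_p[x]/(f)$ for some monic $f$ with $\rho(f)<\frac12$.

\section*{Proof}
Put $R=L_0\cap L_0'$ and write $L_0=R\oplus U$, $L_0'=R\oplus U'$. The spaces $U$ and $U'$ are nondegenerate, orthogonal to each other, and of the same dimension $2m>0$. Thus $M(A)=U\perp U'\perp U''$, with $R$ isotropic in $U''$.

Fix a split class $\delta_0$. Choose a quadratic form $q$ with polar form $\langle\ ,\ \rangle$ on the three summands separately. On $U''$ let it vanish on $R$. On $U$ let it have Arf invariant $1$. On $U'$ choose its Arf invariant so that $q$ and $q_{\delta_0}$ have the same Arf invariant on $M(A)$. Now $q=q_{\delta_0}+\langle\beta,\cdot\rangle$ for some $\beta$, and the two Arf invariants differ by $q_{\delta_0}(\beta)$. So $\delta=\beta\delta_0$ is split, and $q=q_\delta$ by Lemma 2. The proportion of zeros of $q$ on $L_0$ is the same as on $U$, namely $\frac12-2^{-m-1}$.

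It remains to realize $\delta$ as $f'(\theta)$. Consider pairs $(\lambda,\mu)$ in the quadratic space $(A,T_\delta)$. For $n=3$ we require that $\lambda$ be nonzero and isotropic and that $\mu\perp\lambda$. For $n=5$ we require that $\lambda,\mu$ be a basis of a totally isotropic plane. These pairs form a smooth, geometrically irreducible variety. It has a $\Q_p$-point because $\delta$ is split, so its $\Q_p$-points are Zariski dense. The condition that $\lambda$ be invertible and $\theta=\mu/\lambda$ generate $A$ is open. It can be met over $\overline{\Q}_p$: take any generator $\theta$, solve $\delta\lambda^2=1/f'(\theta)$, and use (\ref{euler}). Hence it can be met over $\Q_p$. Let $f$ be the characteristic polynomial of the resulting $\theta$.

If $n=3$, we now have
\begin{equation}\label{van}
\Tr(\delta\lambda^2\theta^j)=0\qquad(0\le j\le n-2).
\end{equation}
If $n=5$, we have this for $j\le2$, so $\delta\lambda^2=\ell/f'(\theta)$ with an invertible $\ell=a\theta+b$, where $a,b\in\Q_p$. If $a=0$, then (\ref{van}) holds. Otherwise replace $(\lambda,\theta)$ by $(\lambda\ell,1/\ell)$. The traces in (\ref{van}) become $\Tr(\ell^{3-j}/f'(\theta))$, and these vanish.

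We may therefore assume (\ref{van}), which says that $\delta\lambda^2=c/f'(\theta)$ with $c\in\Q_p^\times$. Comparing determinants shows that $c^n$, and hence $c$, is a square. \QED

\section*{Lemma 4}
Suppose that $L(F)=L'(F)$ for a quadratic field $F=\Q_p(\sqrt e)$. Let $f$ be monic of odd degree $n\ge1$, with balanced algebra $A$. Then there is a monic $f_1$ of degree $n+2$ with balanced algebra and $\rho(f_1)=\rho(f)$.

\section*{Proof}
The algebra $A\times F$ is balanced, since $d(F)=0$. Choose $c\in\Q_p$ with $f(c)\ne0$, and put $f_1=f\cdot((x-c)^2-e\varepsilon^2)$. For small $\varepsilon\in\Q_p^\times$ its algebra is $A\times F$, and its derivative there has the class
\[
\delta_u=(f'(\theta),\,u\sqrt e),\qquad u=2\varepsilon f(c).
\]
Every class $u\in\Q_p^\times/\Q_p^{\times2}$ occurs. Write $q_u$ for $q_{\delta_u}$. The binary form $T_{u\sqrt e}$ is isotropic, hence hyperbolic, so $q_u$ restricts to $q_{f'(\theta)}$ on $M(A)$.

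For $z\in L(F)$ put $\tilde z=(Nz,z)$. Then $L_0(A\times F)$ is the orthogonal sum of $L_0(A)$ and the group of all $\tilde z$. The latter group also lies in $L_0'(A\times F)$, so it is isotropic and $z\mapsto q_u(\tilde z)$ is linear. If $Nz$ is a square, then the class $z$ comes from $\Q_p^\times$ by Hilbert's Theorem 90, and $\tilde z\delta_u=\delta_{zu}$ is split. The linear form thus factors through the norm: $q_u(\tilde z)=\langle w,Nz\rangle$ for some $w\in\Q_p^\times$. By Lemma 2,
\[
q_{uw}(\tilde z)=q_u(\tilde z)+\langle(1,w),\tilde z\rangle=0\qquad\text{for all }z\in L(F).
\]
The polynomial $f_1$ belonging to $uw$ therefore has $\rho(f_1)=\rho(f)$. \QED

\section*{Lemma 5}
Let $E$ be $y^2=x^3+kx$. There is a balanced algebra $A$ of degree $3$ or $5$ over $\Q_2$ with $L_0(A)\ne L_0'(A)$. If $k\equiv3\pmod4$, there is one of degree $3$.

\section*{Proof}
Multiplying $k$ by a fourth power changes neither $L$ nor $L'$, and replacing $k$ by $-4k$ exchanges them. So we may assume that $k$ is odd or twice an odd number.

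Let $F/\Q_2$ be finite, with normalized valuation $v$. By Lemma 1,
\[
\dim L(F)+\dim L'(F)=[F:\Q_2]+2.
\]
To determine both groups it suffices to exhibit independent elements in each, this many in all. Say that $1+z$ has \emph{level} $j$ if $v(z)=j$ is odd and $0<j<v(4)$. Such a unit is not a square. Units of distinct levels, the class $\nu$ defining the unramified quadratic extension of $F$, and an element of odd valuation are independent modulo squares.

Suppose first that $k$ is odd, and let $F_2=\Q_2(\sqrt5)$. If $v(x)$ is odd, so is $v(x^3+kx)$. Hence $L(F_2)$ consists of unit classes, and $\nu\in L'(F_2)$. Since $1-4k\equiv5\pmod8$, the field $F_2$ is generated by a root $\xi$ of $x^2-x+k$. From $\xi^3+k\xi=\xi^2$ we get $\xi\in L(F_2)$.

\section*{Case 1}
Let $k\equiv3\pmod4$. The classes $k,\xi\in L(F_2)$ are independent, because $k$ has level $1$ and $N\xi=k$ is not a square in $\Q_2$. At $x=\pm2$ we have $x^3-4kx=\pm16\cdot\frac{1-k}2$. For one sign this is $16$ times an integer $\equiv1\pmod4$, hence a square in $F_2$. So $L'(F_2)$ contains $\nu$ and one of $\pm2$. Both groups have dimension $2$, and they differ. We take $A=\Q_2\times F_2$.

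\section*{Case 2}
Let $k\equiv1\pmod4$, so that $k$ is a square in $F_2$. The points of order $2$ on $E'$ give the classes $-1$ and $2\sqrt k$. With $\nu$, these are three independent elements of $L'(F_2)$. Also $\xi$ is not a square, since $\xi=w^2$ would give $(\Tr w)^2=1+2Nw\equiv3\pmod4$. Thus $d(F_2)=-2$.

Let $F_3=\Q_2(\eta)$ with $\eta^3+k\eta=1$. This is the unramified cubic field, and $\eta\in L_0(F_3)$. The class $\eta$ is nontrivial, because
\[
\eta^{-1}=\eta^2+k\equiv(\eta+1)^2-2\eta\pmod4
\]
is a square times a unit of level $1$. The Galois group acts irreducibly on the plane $M(F_3)$, since a fixed class equals its norm and is trivial. It preserves $L_0(F_3)$, so $L_0(F_3)=M(F_3)$ and $d(F_3)=d(\Q_2)+2$. Hence $A=F_2\times F_3$ is balanced. As $L_0(A)$ contains the nondegenerate plane $M(F_3)$, it differs from its orthogonal complement.

\section*{Case 3}
Let $k\equiv2\pmod4$. If $\kappa\in F^\times$ and $v(\kappa)>0$, then $x^2-x+\kappa$ has a root $x\in F$ with $v(x-1)=v(\kappa)$, and $x^3+\kappa x=x^2$. Take for $\kappa$ the products of $k$ or $-4k$ with fourth powers. We find that $L(F)$ contains a unit of every level $\equiv v(k)\pmod4$, and $L'(F)$ one of every level $\equiv v(4k)\pmod4$.

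Over $\Q_2$, the group $L$ contains $k$ and a unit of level $1$, and $L'$ contains $-4k$. So $d(\Q_2)=1$. Over $F=\Q_2(\sqrt[3]2)$, the group $L$ contains $k$ and a unit of level $3$, and $L'$ contains $-4k$ and units of levels $1$ and $5$. So $d(F)=-1$. Hence $A=\Q_2\times\Q_2\times F$ is balanced, and $(k,k,1)$ lies in $L_0(A)$ but not in $L_0'(A)$. \QED

\section*{Corollary}
For this curve and every odd $n\ge5$ there is a monic $f\in\Q_2[x]$ of degree $n$ with balanced algebra and $\rho(f)<\frac12$. If $k\equiv3\pmod4$, the same holds for $n=3$.

Indeed, over $\Q_2(i)$ the map $(x,y)\mapsto((1+i)^2x,(1+i)^3y)$ is an isomorphism from $E$ to $E'$, so $L=L'$ there. Now apply Lemmas 5, 3 and 4.

\section*{Lemma 6}
Let $n=3$ or $n\ge5$, and put $D=n(n+1)/2-1$. For each $p\in\Sigma$ let $f_p\in\Q_p[x]$ be monic and separable of degree $n$, with algebra $A_p$ having $t_p$ factors. Suppose that $\rho(f_p)=1$ for all $p\in\Sigma$ with at most one exception. Then there is a set $\mathcal F$ of monic integer polynomials of degree $n$, with $c_1=0$ and Galois group $S_n$, such that:

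(a) $\mathcal F$ has $\gg X^D$ members of height below $X$;

(b) for $f\in\mathcal F$, the field $K_f$ has at most one real place, $K_f\otimes\Q_p\cong A_p$ for $p\in\Sigma$, and the index of $\Z[\theta]$ in the ring of integers is bounded;

(c) the number of classes in $S_0(K_f)$ that are not represented by rational numbers has upper average, over $\mathcal F$ ordered by height, at most
\[
2^{2-\lceil n/2\rceil}\prod_{p\in\Sigma}\mu_p,\qquad\text{where }\mu_p=2^{1-t_p}\,|L_0(A_p)|\,\rho(f_p).
\]

\section*{Proof}
Let $G=\mathrm{SO}(W)$, acting by conjugation on the space $V$ of self-adjoint operators of trace zero. Let $P$ be the space of monic polynomials of degree $n$ with $c_1=0$. Let $P_X\subset P(\R)$ be the set of separable ones of height below $X$ with at most one real root. Measures on $G$ come from a fixed invariant top form over $\Q$. The group $G$ has class number $1$ and Tamagawa number $2$, so
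\begin{equation}\label{tam}
\vol\bigl(G(\Z)\backslash G(\R)\bigr)\prod_p\vol G(\Z_p)=2.
\end{equation}
We quote three results, from Bhargava and Gross (\S\S4, 9--12) for odd $n$ and from Shankar and Wang for even $n$.

(I) Over a field $F$ of characteristic $0$, an operator $v\in V(F)$ with separable characteristic polynomial $f$ is isomorphic to multiplication by $\theta$ on $(A,T_{\alpha f'(\theta)})$, where $A=F[x]/(f)$. This identifies the $\mathrm O(W)(F)$-orbits above $f$ with the classes $\alpha\in M(A)$ for which $\alpha f'(\theta)$ is split. If $A$ has $t$ factors, the stabilizer in $\mathrm O(W)(F)$ has order $2^t$. Hence the sum of $1/|\Stab_{G(F)}(v)|$ over the $G(F)$-orbits of class $\alpha$ is $2^{1-t}$. One calls $v$ \emph{distinguished} if $\alpha$ comes from $F^\times$.

(II) There is a constant $J\in\Q^\times$ such that, for every locally constant $G(\Z_p)$-invariant function $\varphi_p$ on $V(\Z_p)$,
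\[
\int_{V(\Z_p)}\varphi_p=|J|_p\vol G(\Z_p)\int_{P(\Z_p)}\sum_v\frac{\varphi_p(v)}{|\Stab_{G(\Z_p)}(v)|}\,df,
\]
where $v$ runs over the $G(\Z_p)$-orbits above $f$.

(III) Let such functions $\varphi_p\ge0$ be given for $p\le B$. Sum $\prod_{p\le B}\varphi_p(v)/|\Stab_{G(\Z)}(v)|$ over the $G(\Z)$-orbits on $V(\Z)$ that are not distinguished over $\Q$ and have irreducible characteristic polynomial in $P_X$. The result is at most
\[
|J|\,2^{1-\lceil n/2\rceil}\vol\bigl(G(\Z)\backslash G(\R)\bigr)\vol(P_X)\prod_{p\le B}\int_{V(\Z_p)}\varphi_p+o(X^D).
\]
The power of $2$ is the real mass from (I), since $M(A)=1$ for $f\in P_X$. Shankar and Wang count for the adjoint group $\mathrm{PSO}(W)$. The map $G(\Z)\to\mathrm{PSO}(W)(\Z)$ has finite kernel and image of finite index, and summing the weight over the cosets converts both the count and the volume for $G$ into theirs. Siad (arXiv:2011.08842) also counts for $\mathrm{SO}$ directly.

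We now choose compact open sets $U_p\subset P(\Z_p)$. Let $p\in\Sigma$. Translate the generator of $A_p$ so that it has trace zero, and multiply it by a high even power of $p$. This leaves the class of $f_p'(\theta)$ unchanged, and makes each of the finitely many $G(\Q_p)$-orbits above $f_p$ meet $V(\Z_p)$. Every polynomial near $f_p$ is the characteristic polynomial of a nearby element of $A_p$, and the operators in (I) vary continuously with that element. So on a small neighbourhood $U_p$ of $f_p$, the algebra, the class of $f'(\theta)$ and the valuation of the discriminant are constant, and every orbit meets $V(\Z_p)$.

For $p\notin\Sigma$ let $U_p$ be defined by $p^2\nmid\operatorname{disc}f$. It contains $x^n-1$ or $x^n-x$. For $f\in U_p$ the ring $\Z_p[\theta]$ is maximal and has an unramified factor. So $L_0(A)$ consists of the $2^{t-1}$ unit classes of square norm. For each such unit $\alpha$, the form $\Tr(\alpha xy/f'(\theta))$ on $\Z_p[\theta]$ is unimodular with the determinant of $W$. As $p$ is odd, it is isometric to $W\otimes\Z_p$. Thus $\alpha f'(\theta)$ is split. Every $G(\Q_p)$-orbit of class $\alpha$ meets $V(\Z_p)$, since $W$ has an automorphism of determinant $-1$. Put $\mu_p=1$ for these primes.

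Let $\mathcal F$ consist of the $f\in P(\Z)$ that lie in every $U_p$, have at most one real root, and have Galois group $S_n$. Then (b) holds. By the sieve of Bhargava, Shankar and Wang (Theorems 4.1 and 5.4) and Hilbert's irreducibility theorem, the number of members of height below $X$ is
\begin{equation}\label{den}
\vol(P_X)\prod_p\vol(U_p)+o(X^D).
\end{equation}
Since $\vol(U_p)=1-O(p^{-2})$, this proves (a).

Let $f\in\mathcal F$ and $\alpha\in S_0(K_f)$. The rational form $T_{\alpha f'(\theta)}$ has the determinant of $W$. It is isometric to $W$ over $\R$, and over every $\Q_p$ with at most one exception. Hilbert reciprocity removes the exception, and the Hasse--Minkowski theorem shows that $\alpha f'(\theta)$ is split over $\Q$. So there are $G(\Q)$-orbits of class $\alpha$. They have integral representatives at every prime, and therefore meet $V(\Z)$, as $G$ has class number $1$.

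For $v\in V(\Z_p)$ above $U_p$, let $m_p(v)$ be the number of cosets $G(\Z_p)h\subset G(\Q_p)$ with $h\cdot v\in V(\Z_p)$. Put $\varphi_p(v)=1/m_p(v)$ if $v$ lies above $U_p$ and its class is in $L_0$, and $\varphi_p(v)=0$ otherwise. These are the weights of Bhargava and Gross, with $L_0$ in place of their local condition. They are locally constant and at most $1$.

The sum of $1/(m_p(v)|\Stab_{G(\Z_p)}(v)|)$ over the integral orbits in the $G(\Q_p)$-orbit of $v$ is $1/|\Stab_{G(\Q_p)}(v)|$. So (I) and (II) give
\[
\int\varphi_p=|J|_p\vol G(\Z_p)\,\vol(U_p)\,\mu_p.
\]
By class number $1$, the same identity of sums holds over $\Z$ with $\prod_pm_p$ in place of $m_p$. By (I) with $t=1$, each class in (c) therefore contributes at least $1$ to the sum in (III), for every $B$. Divide by (\ref{den}), let $X\to\infty$, and then let $B\to\infty$. The product formula for $J$ and (\ref{tam}) give (c). \QED

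\section*{Lemma 7}
If $\operatorname{rank}E(K_f)=\operatorname{rank}E(\Q)$ on a subset of $\mathcal F$ of positive lower density, then $E(K)=E(\Q)$ holds abundantly in degree $n$.

\section*{Proof}
By Northcott's theorem, some integer $b\geq1$ kills all torsion points of $E$ of degree at most $n$. If the ranks agree and $Q\in E(K_f)$, then $nQ-\Tr Q$ is torsion, so $bnQ\in E(\Q)$. By Mordell's theorem, all points with this property are defined over a single number field. As $K_f$ has no subfields other than $\Q$ and itself, we get $E(K_f)=E(\Q)$ apart from finitely many fields.

Fix $\varepsilon>0$ so small that $\gg X^D$ members of our subset have height below $X$ and $|\operatorname{disc}f|\ge\varepsilon X^{n(n-1)}$. The index of $\Z[\theta]$ is bounded, so for large $X$ none of them defines an exceptional field. Their translates $f(x+j)$ with $0\le j\le X$ are distinct and have height $O(X)$. There are $\gg X^{n(n+1)/2}$ of these, which is the required density.

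Suppose that two of the chosen members have roots $\theta,\theta_1$ in the same field. For a fixed integer $m\geq1$ we have $m\theta_1=\sum_{j<n}b_j\theta^j$ with $b_j\in\Z$. All conjugates of $\theta$ and $\theta_1$ are $O(X)$, so Cramer's rule gives $b_j=O_\varepsilon(X^{1-j})$. For large $X$, then, $b_j=0$ when $j\ge2$, and $b_1$ is bounded. Taking traces gives $b_0=0$. So each field occurs boundedly often, and we have $\gg X^D$ fields of discriminant $O(X^{n(n-1)})$. Finally, $D/(n(n-1))=\frac12+\frac1n$. \QED

\section*{Corollary}
Let $n=2g+1\ge3$. Suppose that in Lemma 6 all the $A_p$ are balanced, and that $\rho=\rho(f_p)<\frac12$ at the exceptional prime. Then $E(K)=E(\Q)$ holds abundantly in degree $n$.

Indeed, the only rational class in $S_0(K_f)$ is $1$, and by (\ref{bal}) the bound in Lemma 6 is $2\rho$. So $S_0(K_f)=1$ on a subset of $\mathcal F$ of lower density at least $1-2\rho$. Let $K$ be such a field. As $n$ is odd, $S(K)=S(\Q)\times S_0(K)$, and likewise for $S'$. Every $K\otimes\Q_p$ is balanced, and $K$ has $g$ complex places. Dividing Cassels's formula for $K$ by that for $\Q$ gives
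\[
\frac{|S_0(K)|}{|S_0'(K)|}=2^{-g}\prod_p|2|_p^{-g}=1.
\]
Thus $S_0'(K)=1$ too. Each class in $L(K)$ or $L'(K)$ now equals its norm, so $L(K)=L(\Q)$ and $L'(K)=L'(\Q)$. The ranks agree by Lemma 1(c), and Lemma 7 applies.

\section*{Theorem 1}
Let $n=5$ or $n\ge7$. The following holds abundantly in degree $n$: if $a,b\in K$ are both nonzero, then $a^4+b^4$ is not a square in $K$.

\section*{Proof}
Let $E$ be $y^2=x^3+x$, so that $\Sigma=\{2\}$. A solution of $a^4+b^4=c^2$ with $ab\neq0$ gives the point $(a^2/b^2,ac/b^3)$. By Corollary 5 to Euler's Theorem 1, the only affine rational point of $E$ is $(0,0)$. So it suffices to show that $E(K)=E(\Q)$ holds abundantly.

\section*{Case 1}
If $n$ is odd, combine the corollaries to Lemmas 5 and 7.

\section*{Case 2}
Let $n=2g\ge8$. As in the proof of Lemma 5, $L'(\Q_2)$ contains $-1$, $2$ and $\nu$, so $L(\Q_2)=1$. A class in $S(\Q)$ is represented by $\pm1$ or $\pm2$, so $S(\Q)=1$. Taking norms shows that $S(K)=S_0(K)$ for every $K$, and that $L=L_0$ for every algebra over $\Q_2$.

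By the corollary to Lemma 5, choose $f$ of degree $n-3$ over $\Q_2$ with $\rho(f)<\frac12$ and with balanced algebra $A$, having $t$ factors. Let $h=x^3+x-1$, with root $\eta$ and algebra $F_3$. We saw in Lemma 5 that $L(F_3)$ is the plane $M(F_3)$, and that $\eta$ is a nontrivial element of it. By (\ref{euler}), the ternary form $\Tr(\eta xy/h'(\eta))$ is isotropic, so $q_{h'(\eta)}(\eta)=0$. A nondegenerate binary quadratic form over $\F_2$ with a nontrivial zero has three zeros. Hence $\rho(h)=\frac34$.

Put $f_2(x)=f(x)h(x-c)$, with $c\in\Q_2$ of large absolute value. Its algebra is $A_2=A\times F_3$, and its derivative there has the class $(-cf'(\theta),\,ch'(\eta))$. Scaling two forms by the same constant does not affect whether they are isometric. So (\ref{weil}) shows that the quadratic form of $f_2$ on $L(A_2)=L_0(A)\times M(F_3)$ is the sum of those of $f$ and $h$. Therefore
\[
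\rho(f_2)=\tfrac34\rho(f)+\tfrac14\bigl(1-\rho(f)\bigr)<\tfrac12,\qquad |L(A_2)|=2^{t-1}\cdot2^{g-2}\cdot4=2^{g+t-1}.
\]
The bound in Lemma 6 is $2^{2-g}\cdot2^{-t}\cdot2^{g+t-1}\rho(f_2)=2\rho(f_2)<1$.

Let $K$ be a field of the resulting family. A rational number representing a class in $S(K)$ has even valuation at every odd prime, since $K$ has an unramified place there. It lies in $M(F_3)$, so it is a square in $\Q_2$. It is therefore a square in $\Q$. Consequently $S(K)=1$ on a subset of $\mathcal F$ of positive lower density. These fields are totally complex, so Cassels's formula reads
\[
\frac{|S(K)|}{|S'(K)|}=2^{-g}\cdot\frac{2^{g+t-1}}{2^{t+1}}=\frac14.
\]
Hence $|L(K)|\,|L'(K)|\le4$, and $E(K)$ has rank $0$. Lemma 7 completes the proof. \QED

\section*{Corollary}
In the same fields, $a^4+b^4=c^4$ has no solution with $ab\neq0$.

\section*{Theorem 2}
Let $k$ be a nonzero integer, let $E$ be $y^2=x^3+kx$, and let $n\ge5$ be odd. Then $E(K)=E(\Q)$ holds abundantly in degree $n$. If $k\equiv3\pmod4$, this is also true for $n=3$.

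\section*{Proof}
Take $f_2$ from the corollary to Lemma 5. For each odd $p$ dividing $k$, let $f_p$ define the unramified extension of $\Q_p$ of degree $n$. Then $M(A_p)=1$, so $A_p$ is balanced and $\rho(f_p)=1$. Apply the corollary to Lemma 7. \QED

\section*{Corollary 1}
In these fields, every solution of $a^4+kb^4=c^2$ with $b\ne0$ has $a/b$ and $c/b^2$ rational. For the point $(a^2/b^2,ac/b^3)$ is rational, and in a field of odd degree an element with rational square is rational.

\section*{Corollary 2}
Euler's Theorem 2, that $a^4-b^4=c^2$ forces $bc=0$, holds abundantly in every odd degree $n\ge3$. His Theorem 8, that $a^4+2b^4=c^2$ forces $b=0$, holds abundantly in every odd degree $n\ge5$.

\section*{Theorem 3}
The following holds abundantly in every odd degree $n\ge5$: if $x$ is an integer of $K$ and $x(x+1)/2$ is a fourth power in $K$, then $x(x+1)/2$ is $0$ or $1$.

\section*{Proof}
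From $x(x+1)/2=y^4$ we get $1+8y^4=(2x+1)^2$. In the fields of Theorem 2 for $k=8$, Corollary 1 shows that $x$ is rational. So $x\in\Z$. Replacing $x$ by $-1-x$ if it is negative, we may apply Euler's Theorem 7. \QED

\section*{Theorem 4}
The following holds abundantly in every odd degree $n\ge3$: the only $x\in K$ for which $x^3+1$ is a square are $-1$, $0$ and $2$.

\section*{Proof}
Over $\Q$ this is Euler's Theorem 10. After his substitution $x\mapsto x-1$ the curves are
\[
E:\ y^2=x(x^2-3x+3),\qquad E':\ y^2=x(x^2+6x-3),
\]
and $\Sigma=\{2,3\}$.

Over $\Q_3$ and over $\Q_3(i)$ the dimensions of $L$ and $L'$ add up to $2$. So $L$ is generated by $3$ and $L'$ by $-3$. These groups differ over $\Q_3$ and agree over $\Q_3(i)$. Lemma 3 for $A=\Q_3\times\Q_3\times\Q_3$, followed by Lemma 4, gives $f_3$ of degree $n$ with balanced algebra and $\rho(f_3)<\frac12$.

Over $\Q_2(i)$ both groups contain the nontrivial class $3$. At $x=-1+2i$ the two cubics take the values $17+16i$ and $-4(1+8i)$. These are squares, since every element $\equiv1\pmod8$ is one. The classes $3$ and $-1+2i$ are independent, the second having norm $5$. As the dimensions add up to $4$, we have $L=L'$ over $\Q_2(i)$. Starting from the polynomial $x$, Lemma 4 gives $f_2$ of degree $n$ with balanced algebra and $\rho(f_2)=1$.

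The corollary to Lemma 7 now applies. \QED

\section*{Remark}
In Theorems 2, 3 and 4 the groups $L_0$ to which Lemma 3 is applied have dimension at most $4$. So $\rho\le\frac38$, and at least a quarter of the family $\mathcal F$ has the stated property.

The family depends on the curve, and we have not shown that the theorems on the sum and on the difference of biquadrates hold in the same fields. Theorem 1 leaves out the degrees $3$, $4$ and $6$. Our densities refer to polynomials ordered by height; we do not obtain a positive proportion of fields ordered by discriminant.

\end{document}
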